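\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\def\ord{{\rm ord}}
\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}

\begin{document}

\title[Piecewise Lipschitz continuity over the $p$-adics]
{A short proof of piecewise Lipschitz continuity for $p$-adic
semi-algebraic and subanalytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers, Comte and Loeser that a
semi-algebraic or subanalytic function over a $p$-adic field which is locally
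$\varepsilon$-Lipschitz is Lipschitz on each part of a finite definable
partition. The proof covers definable families, and it also yields the optimal
constant $\varepsilon$ of Cluckers and Halupczok. It consists of a measure
estimate in one variable and a coloring argument. It needs no induction on the
number of variables, no Jacobian property and no cells with Lipschitz centers.
\end{abstract}

\maketitle

\section*{Introduction}

On a convex subset of $\RR^m$, a local Lipschitz bound becomes a global one by
summation along segments. Kurdyka \cite{Kurdyka} extended this to globally
subanalytic domains, by cutting them into finitely many pieces inside which
points are joined by short paths. Over $\QQ_p$ there are no paths, and for
arbitrary functions no such statement holds. For instance, the function
$x\mapsto p^{-\ord(x)}$ from $\ZZ_p\setminus\{0\}$ to $\QQ_p$ is locally
constant, but it is unbounded, so no finite partition makes it Lipschitz
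\cite[Example 2.2]{CCL}. Nevertheless, Cluckers, Comte and Loeser \cite{CCL}
proved the following, for any finite extension $K$ of $\QQ_p$ and uniformly in
families:
\begin{quote}
if $f:X\subset K^m\to K$ is semi-algebraic (resp.~subanalytic) and locally
$\varepsilon$-Lipschitz, then $X$ is a finite union of semi-algebraic
(resp.~subanalytic) sets on each of which $f$ is Lipschitz.
\end{quote}
The purpose of this paper is to give a simpler proof of their theorem.

\subsection*{}
Let us first recall the earlier proofs. In \cite{CCL}, the one variable case
rests on the Jacobian property from \cite{CLip}, refined into compatible cell
decompositions of the domain and the range of $f$. The general case is proved by
a joint induction on $m$ with a second result, the existence of decompositions
into cells with Lipschitz centers. It involves exchanging coordinates and
inverting centers and boundaries of cells. Cluckers and Halupczok \cite{CH}
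showed that the constant $\varepsilon$ can be preserved. They use the same
induction, starting from a finer preparation theorem by fractional monomials. In
\cite[Section 2]{CCL2} the joint induction is reorganized, with Lipschitz centers
in both domain and range, in an axiomatic setting which allows infinite residue
fields. The theorem has since been extended to Hensel minimal structures
\cite{CHR}.

\subsection*{}
Our approach is to view the theorem as a coloring problem. Call two points of
$X$ a steep pair if their difference quotient for $f$ is very large. We must
color $X$ definably, with finitely many colors, so that no steep pair is
monochromatic. There are three steps, and they are the same for all $m$.

First, $f$ maps the part of $X$ in a ball of radius $r$ onto a set of measure
$O(r)$. This is a question in one variable, because a definable section of $f$
is a curve with the same image under $f$.

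Second, fix $x$ and consider the differences $f(x')-f(x)$ over all steep pairs
$x,x'$. By the first step they form a subset of $K$ which has small density
around $0$ at every scale. On a definable set of this kind the norm takes
boundedly many values. It follows that a set in which all pairs are steep has
bounded size.

Third, we let the cosets of a finite index subgroup of $K^\times$ play the role
of signs. Along a chain of steep pairs whose increments of $f$ have the same
sign, the increments cannot cancel, so all pairs in the chain are steep. Such
chains therefore have bounded length. We color each point by the lengths of the
longest chains, one for each sign, that start from it.

A linear change of coordinates, applied to the graph of $f$, then improves the
constant to $\varepsilon$.

\subsection*{}
The first step adapts the argument for the simplest case of Yomdin's
quantitative Sard theorem over the reals \cite{Yomdin,YC}. Coloring by longest
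paths is the classical device of Gallai and Roy \cite{Gallai,Roy}. The subgroups
we use for signs are among those used to define cells in \cite{CCL}.

From $p$-adic geometry we quote only three classical facts, all stated in
Section \ref{s:cells}: cell decomposition of sets with respect to one variable,
definable sections, and generic analyticity of functions of one variable. No
result of \cite{CCL,CH,CCL2,CHR} is used. Our argument relies on the finiteness
of the residue field, so it does not replace the proofs of \cite{CCL2,CHR} over
fields such as $\CC(\!(t)\!)$. The existence of cells with Lipschitz centers
\cite[Proposition 2.4]{CCL} is neither needed nor reproved.

\section{Basic terminology and two elementary lemmas}

\subsection{}
Throughout, $K$ is a finite extension of $\QQ_p$ with valuation ring $\cO$,
uniformizer $\pi$ and residue field of cardinality $q$. The norm is normalized
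by $|\pi|=q^{-1}$, and $K^m$, for $m\geq1$, carries the maximum norm. We write
$\mu$ for the Haar measure on $K$ which gives the ball $a+b\cO$ measure $|b|$.

We fix $\cL$ to be the semi-algebraic or the (globally) subanalytic language,
with constants for the elements of $K$, and \emph{definable} means
$\cL$-definable. A \emph{definable family} consists of the fibers
$D_w=\{x\mid (x,w)\in D\}$ of a definable set $D$.

Let $P_d$ be the group of $d$th powers in $K^\times$. It is open and of finite
index. For $k\geq1$ put
$$
Q_k=\{\pi^{kj}u\mid j\in\ZZ,\ u\in 1+\pi^k\cO\}.
$$
This subgroup of $K^\times$ has some finite index $d$. It is therefore a finite
union of cosets of $P_d$, and so it is definable.

A function $f:X\subset K^m\to K$ is \emph{$C$-Lipschitz} if
$|f(x')-f(x)|\leq C|x'-x|$ for all $x,x'\in X$. It is \emph{locally
$C$-Lipschitz} if each point of $X$ has a neighborhood in $X$ on which $f$ is
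$C$-Lipschitz. We will express these conditions in terms of the graph of $f$.

\begin{definition}
Let $\delta>0$. Two points $(x,t)$ and $(x',t')$ of $K^m\times K$ form a
\emph{$\delta$-steep pair} if
$$
|x'-x|<\delta\,|t'-t|.
$$
A set $Z\subset K^m\times K$ is \emph{flat} if, for each $(x,t)\in Z$, one has
$|t'-t|\leq|x'-x|$ for all $(x',t')\in Z$ close enough to $(x,t)$.
\end{definition}

The points of a steep pair satisfy $t\neq t'$. The graph of a locally
$1$-Lipschitz function is flat, and a function is $\delta^{-1}$-Lipschitz exactly
when its graph contains no $\delta$-steep pair.

\begin{lem}[Sets with few distances]\label{few}
Let $E\subset K$ be finite and let $n\geq0$. Suppose that, for each $t\in E$, the
distance $|t'-t|$ takes at most $n$ values as $t'$ runs over $E\setminus\{t\}$.
Then $\#E\leq q^n$.
\end{lem}

\begin{proof}
We use induction on $n$. We may assume $\#E\geq2$, so that $n\geq1$. Let $r$ be
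the diameter of $E$. The equivalence relation $|t'-t|<r$ has at least two and at
most $q$ classes in $E$. Each point is at distance exactly $r$ from the points of
the other classes. Hence each class satisfies the hypothesis for $n-1$, and has
at most $q^{n-1}$ elements.
\end{proof}

\begin{lem}[No cancellation]\label{sum}
Let $L\geq1$, and take $k\geq1$ such that $|j|>q^{-k}$ for $j=1,\ldots,L$. If
$1\leq r\leq L$ and $u_1,\ldots,u_r\in K^\times$ lie in one coset of $Q_k$, then
$$
|u_1+\cdots+u_r|>q^{-k}\max_i|u_i|.
$$
\end{lem}

\begin{proof}
After dividing by a term of maximal norm, all terms lie in $Q_k\cap\cO$ and one
of them is $1$. Each element of $Q_k\cap\cO$ is congruent to $0$ or $1$ modulo
$\pi^k$. So the sum is congruent to an integer $j$ with $1\leq j\leq L$, and its
norm is $|j|>q^{-k}$.
\end{proof}

\section{The main results}

The next two statements are Theorems 2.1 and 2.3 of \cite{CCL}, together with
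the value of the constant found in \cite{CH}. The first is the case of the second
in which $Y$ is a point.

\begin{theorem}[Main theorem]\label{lip}
If $\varepsilon>0$ and $f:X\subset K^m\to K$ is definable and locally
$\varepsilon$-Lipschitz, then for some $C>0$ the set $X$ has a finite definable
partition such that $f$ is $C$-Lipschitz on each part. One can take
$C=\varepsilon$.
\end{theorem}

\begin{theorem}[Main theorem, with parameters]\label{rellip}
Let $\varepsilon>0$, and let $Y$ and $f:X\subset K^m\times Y\to K$ be definable.
Assume that $f(\cdot,y)$ is locally $\varepsilon$-Lipschitz on $X_y$ for all
$y\in Y$. Then for some $C>0$ the set $X$ has a finite definable partition
$\{A_i\}$ such that $f(\cdot,y)$ is $C$-Lipschitz on $(A_i)_y$ for all $i$ and
$y$. One can take $C=\varepsilon$.
\end{theorem}

Both follow from a statement about flat sets.

\begin{prop}[Partitions without steep pairs]\label{color}
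Let $Y$ and $Z\subset (K^m\times K)\times Y$ be definable, with $Z_y$ flat for
all $y\in Y$. Then there are $\eta>0$ and a finite definable partition $\{Z_i\}$
of $Z$ such that no fiber $(Z_i)_y$ contains an $\eta$-steep pair.
\end{prop}

\section{Some classical results on definable sets over $K$}\label{s:cells}

The following theorem is due to Denef \cite{D84,Dcell} for semi-algebraic sets;
for subanalytic sets see \cite[Section 2]{Ccell}. We need only the description of
sets, and not the preparation of functions that usually accompanies it.

\begin{theorem}[Cell decomposition]\label{cells}
Each definable set $D\subset K\times K^r$ is a finite union of cells
$$
\{(t,w)\in K\times W\mid
|\alpha(w)|\mathrel{\square_1}|t-c(w)|\mathrel{\square_2}|\beta(w)|,\ \
t-c(w)\in\gamma P_d\},
$$
where $W\subset K^r$ and $\alpha,\beta,c:W\to K$ are definable, $\gamma\in K$,
$d\geq1$, and each $\square_i$ is $<$ or no condition. The function $c$ is the
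center of the cell.
\end{theorem}

For the next theorem see \cite{vdD,SvdD} in the semi-algebraic case and
\cite{DvdD} in the subanalytic case, where (3.31) covers finite extensions of
$\QQ_p$.

\begin{theorem}[Sections and analyticity]\label{classical}
\leavevmode
\begin{itemize}
\item[a)] Each definable surjection has a definable section.
\item[b)] If $s:T\subset K\to K^m$ is definable, then there is an open subset $U$
of $K$, with $U\subset T$ and $T\setminus U$ finite, on which $s$ is analytic,
that is, locally given by convergent power series.
\end{itemize}
\end{theorem}

Cells enter the proof only through the following lemma, whose first part is the
usual uniform finiteness.

\begin{lem}\label{line}
Let $(D_w)_w$ be a definable family of subsets of $K$. There is an integer
$n\geq1$ such that, for every $w$, the following hold.
\begin{itemize}
\item[a)] If $D_w$ is discrete, then $\#D_w\leq n$.
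\item[b)] There is a set $R_w$ of at most $n$ real numbers such that
$t+\pi^nt\,\cO\subset D_w$ for all $t\in D_w$ with $|t|\notin R_w$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem \ref{cells}. Take $n\geq 1$ at least equal to the number of cells,
and such that $1+\pi^n\cO\subset P_d$ for each $d$ that occurs. Let $S_w$ be the
set of values of the centers at $w$, so that $\#S_w\leq n$.

Let $t\in D_w$, and let $c\in S_w$ come from a cell containing $(t,w)$.
Multiplying $t-c$ by an element of $1+\pi^n\cO$ preserves the conditions which
define that cell. Thus
$$
t+\pi^n(t-c)\cO\subset D_w .
$$
If $D_w$ is discrete, this forces $t=c$, which proves a). If $|t|\neq|c|$, then
$|t-c|\geq|t|$, which proves b) with $R_w=\{|c|\mid c\in S_w\}$.
\end{proof}

\section{Proofs of the main results}

In the next two lemmas, $Z$ and $Y$ are as in Proposition \ref{color}.

\begin{lem}[Measure estimate]\label{measure}
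There is $M>0$ such that, for all $y\in Y$, $a\in K^m$ and $b\in K^\times$, the
set
$$
T_{y,a,b}=\{t\in K\mid (x,t)\in Z_y\mbox{ for some $x$ with }|x-a|\leq|b|\}
$$
has measure at most $M|b|$.
\end{lem}

\begin{proof}
Write $w=(y,a,b)$. Theorem \ref{classical} a) gives maps $s_w:T_w\to K^m$,
definable jointly in $(t,w)$, such that
$$
(s_w(t),t)\in Z_y\quad\mbox{and}\quad|s_w(t)-a|\leq|b|.
$$
For $i=1,\ldots,m$, let $T_{w,i}$ be the set of interior points of $T_w$ at which
the component $s_{w,i}$ has a derivative of norm at least $1$. The sets
$\{t\in T_{w,i}\mid s_{w,i}(t)=u\}$ form a definable family with parameters
$(w,u)$. They are discrete, since the derivative is nonzero at each of their
points. By Lemma \ref{line} a), they have at most $N$ elements, for some
$N\geq 1$ independent of $w$, $u$ and $i$.

Now fix $w$ and drop it from the notation. Take $U\subset T$ as in Theorem
\ref{classical} b), and write $\dot s$ for the derivative of $s$ on $U$. Let
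$t\in U$. Since $s$ is continuous at $t$ and $Z_y$ is flat, we have
$|t'-t|\leq|s(t')-s(t)|$ for $t'$ near $t$. Hence $|\dot s(t)|\geq1$. So $U$ is
the union of the open sets $U_i=U\cap T_i$.

By the inverse function theorem, $s_i$ maps each small enough ball $B$ around a
point $t\in U_i$ bijectively onto a ball of measure
$|\dot s_i(t)|\,\mu(B)\geq\mu(B)$. Write $U_i$ as a countable disjoint union of
such balls $B_j$. Their images lie in $a_i+b\cO$ and cover each point at most $N$
times. Therefore
$$
\mu(U_i)\leq\sum_j\mu(s_i(B_j))\leq N|b|.
$$
As $T\setminus U$ is finite, we can take $M=mN$.
\end{proof}

\begin{lem}[Pairwise steep sets are small]\label{clique}
There are $\delta>0$ and an integer $L\geq1$ such that no fiber $Z_y$ contains
$L+1$ points any two of which form a $\delta$-steep pair.
\end{lem}

\begin{proof}
For $y\in Y$, $z=(x,t)\in Z_y$ and $\lambda\in K^\times$, put
$$
D_{y,z,\lambda}=\{t'-t\mid (x',t')\in Z_y,\ |x'-x|<|\lambda|\,|t'-t|\}
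\subset K^\times.
$$
Let $n$ be given by Lemma \ref{line} for this definable family. Since $\lambda$
is one of the parameters, $n$ does not depend on it. With $M$ as in Lemma
\ref{measure}, we may therefore fix $\lambda$ such that $M|\lambda|<q^{-n}$. Put
$\delta=|\lambda|$ and $L=q^n$.

Suppose that $D_{y,z,\lambda}$ contains a ball $u+\pi^nu\,\cO$, with $u\neq0$.
All elements of this ball have norm $|u|$, so its translate by $t$ lies in
$T_{y,x,\lambda u}$. Lemma \ref{measure} gives $q^{-n}|u|\leq M|\lambda|\,|u|$,
contrary to the choice of $\lambda$. By Lemma \ref{line} b), the norm thus takes
at most $n$ values on $D_{y,z,\lambda}$.

Now take finitely many points of $Z_y$, any two of which form a $\delta$-steep
pair. Their last coordinates are distinct and, by what we just proved, form a set
satisfying the hypothesis of Lemma \ref{few}. So there are at most $q^n$ of them.
\end{proof}

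\begin{proof}[Proof of Proposition \ref{color}]
Take $\delta$ and $L$ from Lemma \ref{clique}, take $k$ as in Lemma \ref{sum},
and put $\eta=q^{-k}\delta$. Let $\xi$ be a coset of $Q_k$ in $K^\times$. By a
\emph{$\xi$-chain of length $\ell\geq0$} in $Z_y$ we mean a sequence of points
$z_i=(x_i,t_i)\in Z_y$, for $i=0,\ldots,\ell$, such that
$$
|x_i-x_{i-1}|<\eta\,|t_i-t_{i-1}|\quad\mbox{and}\quad t_i-t_{i-1}\in\xi
\qquad\mbox{for }i=1,\ldots,\ell.
$$
There is no $\xi$-chain of length $L$. Indeed, for such a chain and for
$0\leq h<j\leq L$, Lemma \ref{sum} would give
$$
|x_j-x_h|\leq\max_{h<i\leq j}|x_i-x_{i-1}|
<\delta q^{-k}\max_{h<i\leq j}|t_i-t_{i-1}|<\delta\,|t_j-t_h|.
$$
The points $z_0,\ldots,z_L$ would then be pairwise $\delta$-steep, and in
particular distinct, contrary to Lemma \ref{clique}.

For $(z,y)\in Z$, let $\ell_\xi(z,y)\in\{0,\ldots,L-1\}$ be the greatest length
of a $\xi$-chain in $Z_y$ starting at $z$. The level sets of $\ell_\xi$ are
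definable, because the existence of a chain of a given length is a first order
condition. Partition $Z$ according to the values of the finitely many functions
$\ell_\xi$.

Suppose that $z=(x,t)$ and $z'=(x',t')$ form an $\eta$-steep pair in $Z_y$, and
let $\xi$ be the coset of $t'-t$. Putting $z$ in front of a $\xi$-chain starting
at $z'$ gives a longer $\xi$-chain starting at $z$. Hence
$\ell_\xi(z,y)>\ell_\xi(z',y)$, and $(z,y)$ and $(z',y)$ lie in different parts.
\end{proof}

\begin{proof}[Proof of Theorems \ref{lip} and \ref{rellip} for some $C$]
Quotients of nonzero distances are integer powers of $q$. We may thus replace
$\varepsilon$ by the largest such power not exceeding it and, after multiplying
$f$ by a constant, assume $\varepsilon=1$. Then
$$
Z=\{(x,f(x,y),y)\mid (x,y)\in X\}
$$
has flat fibers. The partition of $Z$ given by Proposition \ref{color} projects
to a partition of $X$ as required, with $C=\eta^{-1}$.
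\end{proof}

This completes the proof of the theorems as they are stated in \cite{CCL}.

\begin{proof}[Proof that one can take $C=\varepsilon$]
Keep $\varepsilon=1$ and $Z$ as above, and let $V=\{v\in K^m\mid|v|<1\}$. For
$v\in V$, consider the homeomorphism $\sigma_v(x,t)=(x-tv,t)$ of $K^m\times K$.
If $|t'-t|\leq|x'-x|$, then $|(x'-x)-(t'-t)v|=|x'-x|$. So the sets
$\sigma_v(Z_y)$ are flat.

Apply Proposition \ref{color} to this family, with parameters
$(y,v)\in Y\times V$, and pull back by $\sigma_v$. We obtain a single $\eta>0$
and, for each $v\in V$, a finite definable partition $\cP_v$ of $Z$ such that
\begin{equation}\tag{$*$}
|(x'-x)-(t'-t)v|\geq\eta\,|t'-t|
\end{equation}
whenever $(x,t,y)$ and $(x',t',y)$ lie in one part of $\cP_v$. Since $V$ is
compact, there is a finite set $V_0\subset V$ such that each point of $V$ is at
distance less than $\eta$ from a point of $V_0$. Take the common refinement of
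the $\cP_v$ for $v\in V_0$.

Let $(x,t,y)$ and $(x',t',y)$ lie in one part of this refinement. If
$|x'-x|<|t'-t|$, then $(x'-x)/(t'-t)$ belongs to $V$, and by $(*)$ it is at
distance at least $\eta$ from every point of $V_0$. This is impossible. Hence
$|t'-t|\leq|x'-x|$, and we conclude by projecting the partition to $X$.
\end{proof}

\subsection*{Elementary extensions}

As in \cite{CCL}, the statement for families passes to elementary extensions.

\begin{cor}
Let $K_1$ be an $\cL$-elementary extension of $K$, and let $\varepsilon=|e|$ with
$e\in K^\times$. Then Theorem \ref{rellip} holds over $K_1$, with
$C=\varepsilon$, for sets and functions definable with parameters from $K_1$.
\end{cor}

\begin{proof}
Let $r\in K_1^s$ be the tuple of parameters in the formulas defining $X$, $Y$ and
$f$, and replace it by a tuple of variables $w$. There is an $\cL$-formula
$\varphi(w)$ saying that the resulting formulas define a family of locally
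$\varepsilon$-Lipschitz functions, and $\varphi(r)$ holds in $K_1$. Apply Theorem
\ref{rellip} over $K$, with parameters $(y,w)$ subject to $\varphi(w)$. That the
partition so obtained has the required property is expressed by an
$\cL$-sentence, which then holds in $K_1$. It remains to put $w=r$.
\end{proof}

\end{document}
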